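\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[]{Classification of the Extensions of Natural Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an $n$-dimensional natural Hamiltonian on a (pseudo-)Riemannian manifold, and let $H=\frac12p_u^2+\alpha(u)L+\beta(u)$. The extension procedure of Chanu, Degiovanni and Rastelli decides when $H$ has a first integral of a prescribed form. We drop the prescription and characterize all $L,\alpha,\beta$ for which $H$ has a first integral, polynomial in the momenta and of any degree, that does not commute with $L$. The equation $X_L^2G=-2(cL+c_0)G$ is always necessary. The pairs $(\alpha,\beta)$ fall into five families, each with an explicit first integral. For $n=1$ we also solve the condition on $L$. This gives the local list of all polynomially superintegrable two-dimensional Hamiltonians of this form, including those that separate in Cartesian or polar coordinates. Finally, we determine all smooth rotationally symmetric natural Hamiltonians on the two-sphere that have an extra polynomial first integral, and the least degree of that integral.
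\end{abstract}

\section{Introduction}

The harmonic oscillator and the Kepler system are maximally superintegrable (MS): with $N$ degrees of freedom they have $2N-1$ functionally independent first integrals, polynomial in the momenta. In polar coordinates both take the form
\begin{equation}\label{H}
H=\tfrac12p_u^2+\alpha(u)L+\beta(u),
\end{equation}
where $L$ is a natural Hamiltonian with one degree of freedom less. So do the Jacobi-Calogero, Wolfes and Tremblay-Turbiner-Winternitz systems, and the geodesic flows of surfaces of revolution. The function $H$ and the first integrals of $L$ are always conserved. We ask when there is another polynomial first integral.

Chanu, Degiovanni and Rastelli (CDR) answered the question for integrals of the form $(p_u+\gamma(u)X_L)^mG$, where $X_L$ is the Hamiltonian vector field of $L$; see \cite{CDR1,CDR2} and Theorem 1 of \cite{R}. They later enlarged the construction to the Hamiltonians
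\begin{equation}\label{CDR}
H=\tfrac12p_u^2-k^2\gamma'L+k^2c_0\gamma^2+\Omega\gamma^{-2},\qquad \gamma'+c\gamma^2=\mathrm{const},\quad k\in\mathbb Q,
\end{equation}
where $L$ admits a solution of $X_L^2G=-2(cL+c_0)G$ \cite{CDR3,CDR4}, and to their coupling-constant metamorphoses \cite{CDR5}. The theory is reviewed in \cite{CR2}. In all these results the form of the integral is fixed in advance.

Other work fixes $L$ or the metric. For surfaces of revolution, the metrics with an extra quadratic integral go back to Koenigs. Matveev and Shevchishin classified the cubic case \cite{MS}, which was made explicit in \cite{VDS}, and Novichkov studied the quartic case \cite{N}. Valent constructed examples of every degree \cite{V1,V2}. Dullin, Matveev, Palshin and Scapucci \cite{DMPS} describe all Zoll spheres of revolution with a cubic integral, and note that the general classification is incomplete. Perlick's Bertrand systems \cite{P} have polynomial integrals of high degree \cite{BEHR}. For separable potentials in the Euclidean plane there are classifications in low degree, infinite families, and determining equations in arbitrary degree \cite{M,MSW,GT,EWY,YEP,MP}. Direct products of metrics are studied in \cite{MN}.

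Theorem \ref{T1} below answers the question in every dimension, with no assumption on the form or degree of the integral. Theorems \ref{T2} and \ref{T3} turn it into explicit lists in dimension two. To our knowledge these classifications are new; the known systems they contain are identified after each statement. Two ideas in the proofs are borrowed. One is to decompose the integrals under the action of a known integral, as was done for a linear integral in \cite{MS}. The other is the factorization into shift and ladder functions of Kuru and Negro, applied to extensions in \cite{CR1}.

\section{Main results}

Let $L=\frac12g^{ij}p_ip_j+V(q^i)$ be a natural Hamiltonian on $T^*Q$, where $Q$ is a (pseudo-)Riemannian manifold of dimension $n\geq1$. Let $\alpha,\beta$ be real functions on an open interval $I$, with $\alpha$ nowhere zero. All data are smooth, and polynomial first integrals are polynomial in the momenta with smooth coefficients. Put
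\[
W(u,\ell)=\alpha(u)\ell+\beta(u),\qquad\text{so that}\qquad H=\tfrac12p_u^2+W(u,L).
\]

A polynomial first integral $F$ of $H$ is \emph{trivial} if $X_LF=0$. We show in Section \ref{suff} that the trivial integrals are the polynomials in $H$ (in $p_u$, if $\alpha,\beta$ are constant) whose coefficients are first integrals of $L$. We call $H$ an \emph{extension} of $L$ if it has a non-trivial polynomial first integral on $T^*(I'\times Q)$ for some open subinterval $I'\subset I$. This notion is local in $u$ and global on $Q$.

\begin{teo}\label{T1}
The Hamiltonian (\ref{H}) is an extension of $L$ if and only if the following conditions hold for some real affine function $C(\ell)=c\ell+c_0$, possibly zero.
\begin{enumerate}
\item There is a real function $G$ on $T^*Q$, polynomial in the momenta, such that
\begin{equation}\label{G}
X_L^2G=-2C(L)\,G,\qquad X_LG\not\equiv0.
\end{equation}
\item On some subinterval, $W$ has one of the forms below. Here $A,B$ are real affine functions of $\ell$, $m$ is a positive integer, $y(u)$ and $\gamma(u)$ are real functions, the $e_j$ are complex constants not attained by $y$, and $U=p_u+\gamma X_L$.

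{\rm(a)} $C\neq0$ and, for some complex functions $\gamma_j(u)$ with $\gamma_j^2=y-e_j$,
\[
W=Cy+A,\qquad \alpha=-\sum_{j=1}^m\gamma_j',\qquad F=\prod_{j=1}^m(p_u+\gamma_jX_L)\,G.
\]
{\rm(b)} $B,C$ are linearly independent and
\[
W=C\gamma^2+B\gamma+A,\qquad \alpha=-m\gamma',\qquad F=\big(X_LU-B(L)\big)^mG.
\]
{\rm(c)} $B,C$ are linearly independent and
\[
W=C\gamma^2+B\gamma^{-2}+A,\qquad \alpha=-2m\gamma',\qquad F=\big(U^2+2B(L)\gamma^{-2}\big)^mG.
\]
{\rm(d)} $C=0$, $B\neq0$ and
\[
W=By+A,\qquad \alpha=\frac{d}{du}\phi(y),\qquad F=R\,(G-TX_LG),
\]
where, for a complex polynomial $P$ and finitely many constants $a_{jk}\in\mathbb C$, $k\geq0$,
\begin{equation}\label{phi}
\phi(y)=P(y)+\sum_{j,k}a_{jk}\,\partial_e^k\,(y-e)^{-1/2}\Big|_{e=e_j}.
\end{equation}
With $B=B(L)$ and $\hat H=H-A(L)$, the function $T$ is
\[
T=-\frac1B\int_0^{p_u}P'\Big(\frac{\hat H-\tau^2/2}{B}\Big)d\tau+\frac12\sum_{j,k}a_{jk}\,\partial_e^k\,\frac{p_u\,(y-e)^{-1/2}}{\hat H-eB}\Big|_{e=e_j},
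\]
and $R$ is a power of $B\prod_j(\hat H-e_jB)$ that makes $RT$ polynomial.

{\rm(e)} $C=0$, the functions $\alpha,\beta$ are constant, and $F=p_uG-\alpha uX_LG$.
\end{enumerate}
In each case the real or the imaginary part of $F$ is a non-trivial polynomial first integral of $H$.
\end{teo}

Since $\alpha$ is the coefficient of $\ell$ in $W$, each of (a)--(d) is an autonomous first-order equation for $y$ or $\gamma$, solved by one quadrature.

The extensions of \cite{R} belong to case (a) with $\gamma_1=\dots=\gamma_m$ and $G=G(q^i)$. After rescaling $\gamma$, and replacing $G$ by a solution of higher degree as in \cite{CDR3}, the Hamiltonians (\ref{CDR}) belong to (c) with constant $B$ if $c\,\Omega\neq0$. Otherwise they belong to (a) with at most two distinct $\gamma_j$. When $L$ is the kinetic energy of a round sphere, (b) and (c) contain Perlick's two families. When $L=\frac12p_v^2$ and $\beta=0$, (a) and (d) contain the metrics of \cite{V2} and \cite{V1} respectively. The theorem shows that all these constructions work over every $L$ satisfying (\ref{G}), and that the list is complete.

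Where $X_LF\neq0$, the integral $F$ is functionally independent of $H$ and of the first integrals of $L$, because $X_L$ annihilates these. Hence an extension of an MS Hamiltonian is MS on that open set. Conversely, trivial integrals are annihilated by both $X_H$ and $X_L$, so at most $2n$ of them are independent. Therefore \emph{every MS Hamiltonian of the form (\ref{H}) appears in Theorem \ref{T1}}. For $n=1$, the extensions are exactly the Hamiltonians (\ref{H}) that locally have a third independent polynomial integral. In this dimension (\ref{G}) can be solved.

\begin{teo}\label{T2}
Let $L=\frac12p_v^2+V(v)$. Equation (\ref{G}) has a polynomial solution over some $v$-interval if and only if one of the following holds on some $v$-interval:
\begin{enumerate}
\item $c\neq0$, and $Y=V+c_0/c$ vanishes or satisfies
\begin{equation}\label{V1}
Y^{\nu}\prod_{j=1}^N\frac{\sqrt{1-Y/e_j}-1}{\sqrt{1-Y/e_j}+1}=a\exp(2\sqrt{-c}\,v),\qquad \nu\in\mathbb Z,\quad N\geq0,\quad a,e_j\in\mathbb C\setminus\{0\};
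\end{equation}
\item $c=0$, $c_0\neq0$, and
\begin{equation}\label{V2}
\sum_{j=1}^N\sqrt{V-e_j}=\sqrt{c_0}\,v+a,\qquad a,e_j\in\mathbb C;
\end{equation}
\item $c=c_0=0$, and $V$ is constant or satisfies $\phi(V)=v$ with $\phi$ of the form (\ref{phi}).
\end{enumerate}
The $e_j$ may repeat, and the branch of the square root may be chosen freely for each $j$.
\end{teo}

Low-degree cases of (ii) and (iii) are studied in \cite{M,MSW,GT,YEP}. The P\"oschl-Teller and Morse potentials belong to (i).

As a first example take the Euclidean plane. In Cartesian coordinates $\alpha=1$, which excludes (b) and (c) and forces $c=0$. So $\beta(u)+V(v)$ is locally superintegrable exactly when $\beta$ and $V$ both satisfy (\ref{V2}) with the same $c_0\ne0$, or are both as in (iii).

In polar coordinates $\alpha=u^{-2}$. Integrating the formula for $\alpha$ in each case, and using Lemma \ref{L1} below for (a) and (d), we find $c=m^2$ in (a) and (b) and $c=4m^2$ in (c), for some integer $m$. Cases (d) and (e) cannot occur. Move the $u^{-2}$ term of $\beta$ into $V$ and discard an additive constant. Then $\beta(u)+V(v)/u^2$ is locally superintegrable exactly when $V$ is as in (i) with $c_0=0$ and
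\[
\beta=b/u,\quad c=m^2,\qquad\text{or}\qquad\beta=bu^2,\quad c=4m^2\qquad(b\in\mathbb R,\ m\geq1).
\]
This proves in every degree the classical list of radial potentials announced in \cite{EWY}. It also gives all the angular potentials, including those called exotic there.

Next consider a smooth Riemannian metric of revolution $du^2+f(u)^2dv^2$ on $\mathbb S^2$, with $v\in\mathbb R/2\pi\mathbb Z$, and a potential $\beta(u)$ smooth on $\mathbb S^2$. Here $L=\frac12p_v^2$ and $\alpha=f^{-2}$.

\begin{teo}\label{T3}
This system has a non-trivial polynomial first integral on $T^*\mathbb S^2$ if and only if $\beta$ is constant and the metric is a constant multiple of
\begin{equation}\label{Zoll}
(1+h)^2d\theta^2+\sin^2\theta\,dv^2,\qquad h=\sum_{j=1}^N\frac{\rho_j\cos\theta}{\sqrt{1-e_j\sin^2\theta}}.
\end{equation}
Here $N\geq0$, the $e_j\in\mathbb C\setminus[1,\infty)$ are distinct, the roots are principal, the $\rho_j$ are rational with $\sum\rho_j=0$, and $h$ is real with $|h|<1$. The least degree of a non-trivial integral is $k(1+\sum|\rho_j|)$, where $k$ is the least common denominator of the $\rho_j$.
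\end{teo}

The function $h$ is odd in $\cos\theta$ and vanishes at the poles, so every such choice of parameters gives a smooth Zoll metric \cite[Corollary 4.16]{B}. Valent's spheres \cite{V2} have integer $\rho_j$, real $e_j$ and integrals of odd degree. Taking $\rho_1=-\rho_2=1/k$ and nearby real $e_1,e_2$ gives least degree $k+2$, so every degree from three on occurs, even ones included. Degree three is the case treated in \cite{MS,VDS,DMPS}; see \cite{BKM} for the potential in that case.

These metrics also give MS systems in every dimension. On the part of the unit sphere $x_0^2+\dots+x_n^2=1$ where $x_1,\dots,x_n>0$, take the well-known MS Hamiltonian $L$ with potential $\sum_{i\geq1}b_ix_i^{-2}$. It satisfies $X_L^2x_0=-2Lx_0$. With $N=2$ and $\rho_1=-\rho_2=1$ in (\ref{Zoll}), case (a) shows that
\[
H=\frac{p_\theta^2}{2(1+h)^2}+\frac{L}{\sin^2\theta}
\]
is MS. Its extra integral is
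\[
(p_u+\cot\theta\,X_L)(p_u+\sqrt{y-e_1}\,X_L)(p_u-\sqrt{y-e_2}\,X_L)\,x_0,\qquad y=\frac1{\sin^2\theta},\quad p_u=\frac{p_\theta}{1+h}.
\]

For $n>1$ we do not list the solutions of (\ref{G}), and we make no claim about quantization.

\section{Proofs}

Write $p=p_u$, let a prime denote $\partial_u$, and let $\Gamma$ be a real primitive of $\alpha$. Put
\[
D=p\,\partial_u-W'\partial_p,\qquad E=\tfrac12p^2+W,\qquad\text{so that}\qquad DE=0.
\]
Every polynomial in $p$ is uniquely $S_0(u,E)+pS_1(u,E)$ with $S_0,S_1$ polynomial in $E$. With derivatives taken at fixed $E$,
\begin{equation}\label{DS}
D(S_0+pS_1)=pS_0'+2(E-W)S_1'-W'S_1.
\end{equation}
If $\Phi^*(p)=\Phi(-p)$, then $D\Phi^*=-(D\Phi)^*$.

Let $\mathcal A$ be the algebra of real functions on $T^*Q$ that are polynomial in the momenta. It is a module over $\mathbb R[\ell,x]$, where $\ell$ acts as multiplication by $L$ and $x$ acts as $X_L$. It has no $\mathbb R[\ell]$-torsion, because the level sets of $L$ are nowhere dense. In this notation $X_H=D+\alpha x$.

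\subsection{Trivial integrals, and sufficiency in Theorem \ref{T1}}\label{suff}

If $F=S_0+pS_1$ is a trivial integral, then $DF=0$. By (\ref{DS}), $S_0$ and $(E-W)S_1^2$ do not depend on $u$. Suppose $\alpha,\beta$ are not both constant. At a generic point of $T^*Q$, the second of these polynomials in $E$ then has infinitely many roots $W(u,L)$, so $S_1=0$. If $\alpha,\beta$ are constant, then $D=p\,\partial_u$ and $F$ does not depend on $u$. In both cases $X_L$ annihilates the coefficients, which proves the description of the trivial integrals.

Now assume (i) and (ii). On the submodule generated by $G$ we have $x^2=-2C$. Modulo this relation, direct differentiation gives
\begin{align*}
&\text{(a)}& D\Theta_j&=\gamma_j'\,x\,\Theta_j,& \Theta_j&=p+\gamma_jx,\\
&\text{(b)}& D\Theta&=\gamma'x\,\Theta,& \Theta&=x(p+\gamma x)-B,\\
&\text{(c)}& D\Theta&=2\gamma'x\,\Theta,& \Theta&=(p+\gamma x)^2+2B\gamma^{-2}.
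\end{align*}
By the Leibniz rule $DF=-\alpha xF$, that is, $X_HF=0$. The leading coefficient of $xF$ in $p$ is $xG$ or $x^{m+1}G$. It is non-zero because $C\neq0$ and $\mathcal A$ has no torsion.

In case (d) we have $Dp=-By'$, $D\hat H=0$ and $\hat H-eB=\frac12p^2+B(y-e)$. Hence $D$ maps the first term of $T$ to $P'(y)y'$, and
\[
D\,\frac{p\,(y-e)^{-1/2}}{\hat H-eB}=-y'(y-e)^{-3/2}=2\frac{d}{du}(y-e)^{-1/2}.
\]
So $DT=\alpha$. Since $x^2G=0$, we get $X_HF=0$ and $X_LF=R\,X_LG\neq0$. Case (e) is the same computation with $T=\alpha u/p$ and $R=p$.

\subsection{The radial equations}

We shrink $I$ freely. We may then assume that one of the following holds throughout $I$:
\begin{itemize}
\item[(I)] $\alpha'\neq0$ and $\alpha'\beta''-\alpha''\beta'\neq0$;
\item[(II)] $W=By+A$ with $A,B$ real affine, $B\neq0$, and $y$ real with $y'\neq0$;
\item[(III)] $\alpha$ and $\beta$ are constant.
\end{itemize}
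Let $\mathbb K$ be the algebraic closure of $\mathbb R(\ell)$, and let $\mathcal P=(C^\infty(I)\otimes_{\mathbb R}\mathbb K)[p]$. We regard any finite set of elements of $\mathbb K$ as holomorphic functions on a small disc $\Delta$ of non-real values of $\ell$. In cases (I) and (II), $W'$ has no zeros on $I\times\Delta$.

\begin{lem}\label{L1}
Let $y$ be a smooth complex function on an interval, with $y'\neq0$, that omits the distinct values $e_1,\dots,e_N$. Then the functions $y^i$ $(i\geq0)$ and $(y-e_j)^{k+1/2}$ $(k\in\mathbb Z)$ are linearly independent over $\mathbb C$.
\end{lem}

\begin{proof}
A linear relation holds along an arc, hence on an open set of the $y$-plane. Continuation around $e_j$ alone changes the sign of the terms with index $j$ and of no others. So those terms sum to zero, and their coefficients vanish. What remains is a polynomial identity.
\end{proof}

\begin{lem}\label{L2}
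Let $0\neq\lambda\in\mathbb K$ and $0\neq\Phi\in\mathcal P$ satisfy $D\Phi=-\lambda\alpha\Phi$. Then $C=-\lambda^2/2$ is a real affine function of $\ell$. On a subinterval, $W$ has the form {\rm(a)}, {\rm(b)} or {\rm(c)} with this $C$.
\end{lem}

\begin{proof}
\emph{Step 1: the roots of $\Phi$.} The leading coefficient of $\Phi$ has zero $u$-derivative, so we may take $\Phi$ monic. Shrink $I\times\Delta$ into the open set where the number of distinct roots is largest. There $\Phi=\prod(p-r_j)^{n_j}$, with distinct roots $r_j$ that are smooth in $u$ and holomorphic and algebraic in $\ell$. We have
\[
\frac{D\Phi}{\Phi}=-\sum_jn_jr_j'-\sum_jn_j\frac{r_jr_j'+W'}{p-r_j}.
\]
So the equation says that $E_j=\frac12r_j^2+W$ does not depend on $u$, and that $\sum n_jr_j'=\lambda\alpha$. This excludes (III). Also $r_j\neq0$, because $r_jr_j'=-W'$.

Two distinct roots with the same function $E_j$ are opposite. We cancel such roots against each other in the sum, relabel, and integrate. The result is
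\begin{equation}\label{key}
\sum_{j=1}^Nn_jr_j=\lambda(\ell)\Gamma(u)+\mu(\ell),\qquad r_j^2=2\big(E_j(\ell)-W(u,\ell)\big).
\end{equation}
Here $N\geq1$, the $n_j$ are positive integers, and $\mu,E_1,\dots,E_N$ are algebraic functions. After shrinking $\Delta$, the $E_j$ are distinct at every point and $\lambda$ has no zeros.

\emph{Step 2: case {\rm(II)}.} Put $\kappa=\lambda/\sqrt{-2B}$. For each fixed $\ell\in\Delta$, equation (\ref{key}) reads
\[
\Gamma=\sum_j\pm\frac{n_j}{\kappa}\sqrt{y-(E_j-A)/B}+\mathrm{const}.
\]
By Lemma \ref{L1}, the coefficients of such an expansion are determined up to order and sign by the real functions $\Gamma$ and $y$. The sum of their squares, $\kappa^{-2}\sum n_j^2$, is therefore independent of $\ell$ and equal to its complex conjugate. So $\kappa^2$ is a real constant and $C=\kappa^2B$. Replace $y$ by $y/\kappa^2$, fix $\ell$, and list each function $-r_j/\lambda$ exactly $n_j$ times. This gives (a).

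\emph{Step 3: in case {\rm(I)}, the $E_j$ are branches of one conic.} Fix $\ell_0\in\Delta$. By Lemma \ref{L1} with $y=W(\cdot,\ell_0)$, no non-empty partial sum of $\sum n_jr_j(\cdot,\ell_0)$ vanishes on an interval. Shrink $I$ so that none vanishes at any point.

Let $\mathbb F=\mathbb C(\ell,\lambda,\mu,E_1,\dots,E_N)$, a field that does not depend on $u$. For fixed $u$, the functions $r_j(u,\cdot)$ generate a Galois extension of $\mathbb F$. Each automorphism sends $r_j$ to $\pm r_j$ and fixes the sum in (\ref{key}). The terms whose sign it changes therefore sum to zero, so there are none. Hence $r_j(u,\cdot)\in\mathbb F$ for all $j$ and $u$.

Fix $j$, and let $\mathcal C\subset\mathbb{CP}^2$ be the irreducible curve parametrized by $(\ell,E_j)$. It is the image of the compact Riemann surface $X$ with function field $\mathbb F$. Let $\Sigma$ be the finite set of points of $\mathcal C$ that are singular, at infinity, or critical values of $X\to\mathcal C$. Consider the lines
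\[
\Lambda_u:\quad E=\alpha(u)\ell+\beta(u).
\]
In case (I), $\beta$ is a strictly convex or strictly concave function of $\alpha$, so no three of these lines are concurrent. Thus all but finitely many of them miss $\Sigma$.

A line that misses $\Sigma$ meets $\mathcal C$ with even multiplicity at every common point. Indeed, the multiplicity is the order of vanishing on $X$ of $E_j-W=\frac12r_j^2$. In particular $\mathcal C$ is not a line. An irreducible complex plane curve of degree at least two has only finitely many bitangents and inflectional tangents \cite{F}. So all but finitely many $\Lambda_u$ meet $\mathcal C$ in a single point, with multiplicity two. By B\'ezout's theorem $\mathcal C$ is a conic.

Two distinct irreducible conics have at most four common tangents. Hence $\mathcal C$ is the same for all $j$, and $N\leq2$. Shrink $I$ so that every $\Lambda_u$ is tangent to $\mathcal C$.

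\emph{Step 4: $N=1$.} Put $m=n_1$ and $\gamma=-\Gamma/m$. Then $W=E_1-\frac12(\lambda\gamma-\mu/m)^2$ is a quadratic polynomial in $\gamma$ with leading coefficient $C$. Interpolation at three values of $u$ shows that its coefficients $C,B,A$ are real affine functions of $\ell$. By (I), $B$ and $C$ are linearly independent. This is (b).

\emph{Step 5: $N=2$.} The equation of $\mathcal C$ is $(E-E_1)(E-E_2)=0$. So $E_1+E_2$ is affine in $\ell$, and $(E_1-E_2)^2$ is a non-zero polynomial. By tangency, $r_1^2r_2^2=4(W-E_1)(W-E_2)$ is the square of an affine function of $\ell$. Hence $r_1r_2$ and $r_1^2+r_2^2$ are both affine in $\ell$.

Put $\sigma_\pm=\frac12(r_1\pm r_2)$. Then $\sigma_\pm^2$ are affine in $\ell$, and $\sigma_+\sigma_-=\frac12(E_1-E_2)$. The polynomial $\sigma_+^2$ depends continuously on $u$ and divides $(E_1-E_2)^2$, which has finitely many divisors up to scalars. It follows that
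\[
\sigma_+=\eta(u)\,w_+(\ell),\qquad\sigma_-=\eta(u)^{-1}w_-(\ell),
\]
with $w_\pm^2$ affine. The functions $w_\pm$ are linearly independent over $\mathbb C$, since otherwise $E_1-E_2$ would be affine and $\mathcal C$ reducible. Differentiating (\ref{key}) gives
\[
\lambda=(n_1+n_2)\frac{\eta'}{\alpha}\,w_+-(n_1-n_2)\frac{\eta'}{\alpha\eta^2}\,w_-.
\]
Both coefficients must be independent of $u$, and $\eta'\neq0$ because $\lambda\neq0$. Hence $n_1=n_2=m$, and $\sigma_+=-\lambda\gamma$ for a function $\gamma(u)$ with $\alpha=-2m\gamma'$. Now
\[
W=\tfrac12(E_1+E_2)-\tfrac12(\sigma_+^2+\sigma_-^2)=C\gamma^2+B\gamma^{-2}+A,
\]
where $A,B,C$ are complex affine functions and $B\neq0$.

The imaginary part of $\gamma$ is constant. For generic real $\ell$, $W$ is thus a real-valued rational function of $\mathrm{Re}\,\gamma$ with exactly one finite pole, and this pole must be real. So $\gamma$ is real, and then so are $A,B,C$. By (I), $B$ and $C$ are linearly independent. This is (c).
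\end{proof}

\begin{lem}\label{L3}
Let $\Phi,\Psi\in\mathcal P$ satisfy $\Phi\neq0$, $D\Phi=0$ and $D\Psi=-\alpha\Phi$. Then on a subinterval $W$ has the form {\rm(d)} or {\rm(e)}.
\end{lem}

\begin{proof}
As before we may take $\Phi$ monic. The product $\Phi\Phi^*$ is even in $p$ and annihilated by $D$, so by (\ref{DS}) it is a non-zero polynomial $R_0\in\mathbb K[E]$. Let $-pS$ be the odd part of $\Psi\Phi^*$. From $D(\Psi\Phi^*)=-\alpha R_0$ we get
\begin{equation}\label{nil}
2(E-W)S'-W'S=\alpha R_0.
\end{equation}
Apply an $\mathbb R(\ell)$-linear map $\mathbb K\to\mathbb R(\ell)$ that does not annihilate $R_0$, and clear denominators. We may then assume that $S$ and $R_0\neq0$ are real polynomials in $E$ and $\ell$.

Suppose (I) holds. For $\ell$ in the open interval of values of $-\beta'/\alpha'$, the function $W(\cdot,\ell)$ has a non-degenerate extremum in $I$. For $E$ slightly on one side of the extremal value, $E-W$ has two consecutive zeros $u_1<u_2$. Between them, (\ref{nil}) reads
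\[
\big(|E-W|^{1/2}S\big)'=\pm\tfrac12R_0(E,\ell)\,\alpha\,|E-W|^{-1/2}.
\]
The left side integrates to zero over $(u_1,u_2)$, and $\alpha$ has constant sign. So $R_0(E,\ell)=0$ for all these $E$ and $\ell$, which contradicts $R_0\neq0$.

Case (III) is (e). In case (II), fix a real $\ell$ with $B\neq0$ and $R_0(\cdot,\ell)\neq0$. Put $E=Be+A$ and $Z=BS/R_0$, and let a dot denote $\partial_y$. Then (\ref{nil}) becomes $2(e-y)\dot Z-Z=\dot\Gamma$. Expand in partial fractions,
\[
Z=\sum_{i\geq0}b_i(y)e^i+\sum_j\sum_{k\geq1}b_{jk}(y)(e-e_j)^{-k},
\]
and shrink $I$ so that $y\neq e_j$. Comparing coefficients gives, for $i,k\geq1$,
\[
2\dot b_{i-1}=2y\dot b_i+b_i,\qquad 2(y-e_j)\dot b_{jk}+b_{jk}=2\dot b_{j,k+1},\qquad\dot\Gamma=-2y\dot b_0-b_0+2\sum_j\dot b_{j1}.
\]
By descending induction the $b_i$ are polynomials. The operator $2(y-e_j)\partial_y+1$ multiplies $(y-e_j)^{-1/2-i}$ by $-2i$, and its kernel is spanned by $(y-e_j)^{-1/2}$. By descending induction on $k$, each $b_{jk}$ is therefore a linear combination of these powers with $i\geq0$. The last equation now gives $\Gamma=\phi(y)$ with $\phi$ as in (\ref{phi}). This is (d).
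\end{proof}

\subsection{Necessity in Theorem \ref{T1}}

Let $F=\sum_{k=0}^df_k(u)p^k$, with $f_k(u)\in\mathcal A$, be a non-trivial integral. Set $f_k=0$ for other $k$. The equation $X_HF=0$ reads
\[
f_{k-1}'=(k+1)(\alpha'\ell+\beta')f_{k+1}-\alpha xf_k,\qquad 0\leq k\leq d+1.
\]
Fix $u_0$, and let $M\subset\mathcal A$ be the $\mathbb R[\ell,x]$-module generated by the $f_k(u_0)$. Integrating from $k=d+1$ downwards shows that $f_k\in C^\infty(I)\otimes_{\mathbb R}M$ for all $k$. Since $F$ is non-trivial, $xM\neq0$.

Having no $\mathbb R[\ell]$-torsion, $M$ embeds in $M_{\mathbb K}=\mathbb K\otimes_{\mathbb R[\ell]}M$. This is a finitely generated module over the principal ideal domain $\mathbb K[x]$. It is thus a finite direct sum of modules $\mathbb K[x]$ and $\mathbb K[x]/(x-\lambda)^k$.

Suppose $\mathbb K[x]/(x-\lambda)$ is a quotient of $M_{\mathbb K}$. The image of $F$ is an element $\Phi\in\mathcal P$ with $D\Phi=-\lambda\alpha\Phi$. It is non-zero, because the $f_k(u_0)$ generate $M_{\mathbb K}$. A free summand would allow $\lambda=\ell$, contrary to Lemma \ref{L2}. Hence $M_{\mathbb K}$ has finite dimension over $\mathbb K$, and there are two possibilities.

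If $x$ has an eigenvalue $\lambda\neq0$ on $M_{\mathbb K}$, Lemma \ref{L2} gives (a), (b) or (c), with $\lambda^2=-2C$. The operator $x^2+2C$ is singular on $M_{\mathbb K}$, hence on $\mathbb R(\ell)\otimes_{\mathbb R[\ell]}M$. Clearing the denominator of a vector in its kernel gives $0\neq G\in M$ with $x^2G=-2CG$. Since $C\neq0$, also $xG\neq0$.

Otherwise $x$ is nilpotent and non-zero on $M$. Then some $G\in M$ satisfies $x^2G=0$ and $xG\neq0$, which is (\ref{G}) with $C=0$. Moreover $\mathbb K[x]/(x^2)$ is a quotient of $M_{\mathbb K}$. The image $\Phi+x\Psi$ of $F$ satisfies the hypotheses of Lemma \ref{L3}, which gives (d) or (e). \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

Here $p=p_v$ and a prime denotes $\partial_v$. Then $X_L$ is the operator $D$ for $\alpha=1$, $\beta=V$.

Let $c=c_0=0$. Necessity is Lemma \ref{L3} with $\Psi=G$ and $\Phi=-X_LG$. Conversely, if $V$ is constant, take $G=v$. Otherwise take the real or imaginary part of $RT$, formed as in (d) with $B=1$, $y=V$ and $\hat H=L$.

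Let $c=0\neq c_0$. For one choice of $\lambda=\pm\sqrt{-2c_0}$, the polynomial $\Phi=X_LG-\lambda G$ is non-zero, and $X_L\Phi=-\lambda\Phi$. Step 1 of Lemma \ref{L2} gives (\ref{V2}). Conversely, (\ref{V2}) provides functions $r_j$ with $\frac12r_j^2+V=e_j$ and $\sum r_j'=\lambda$. By the same step, $G=\mathrm{Re}\prod(p-r_j)$ solves (\ref{G}).

Let $c\neq0$. Shift $V$ so that $c_0=0$, and put $\kappa=\sqrt{-c}$. If $V=0$ on an interval, take $G=\mathrm{Re}\,e^{\kappa v}$. Otherwise shrink the interval so that $V$ has no zeros. Parametrize the double cover $w^2=2L$ by $z=w+p$:
\[
p=\frac z2-\frac Vz,\qquad w=\frac z2+\frac Vz,\qquad X_L=p\,\partial_v-V'\partial_z.
\]
Every Laurent polynomial $Z$ in $z$ is uniquely $G_1+\kappa wG$, with $G_1,G$ complex polynomials in $p$. The equation $X_LZ=\kappa wZ$ is equivalent to $G_1=X_LG$ and $X_L^2G=-2cLG$. So we must decide when it has a non-zero solution.

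On a subinterval write $Z=g(v)z^k\prod_i(z-z_i(v))$, with $k\in\mathbb Z$, non-vanishing smooth $g$ and $z_i$, and roots of constant multiplicity. Let $p_i,w_i$ be the values of $p,w$ at $z=z_i$. Then
\[
\frac{X_LZ}{Z}=\frac z2\,\frac{g'}g-\frac12\sum_iz_i'-\frac Vz\Big(\frac{g'}g+k\frac{V'}V+\sum_i\frac{z_i'}{z_i}\Big)-\sum_i\frac{z_iw_i'}{z-z_i}.
\]
This equals $\kappa w$ if and only if
\begin{equation}\label{four}
w_i'=0,\qquad g'=\kappa g,\qquad\sum_iz_i'=0,\qquad k\frac{V'}V+\sum_i\frac{z_i'}{z_i}=-2\kappa.
\end{equation}
If $V$ were constant, the $z_i$ would be constant and $\kappa$ would vanish. So we may assume $V'\neq0$. Then $z_i=w_i+p_i$ and $p_i^2=w_i^2-2V\neq0$, and
\[
\frac{z_i'}{z_i}=\frac{V'}{2V}\Big(1-\frac{w_i}{p_i}\Big).
\]

The third condition in (\ref{four}) says that $\sum p_i$ is constant. By Lemma \ref{L1}, the roots then split into pairs with opposite $p_i$, and hence with equal or opposite $w_i$. A pair with equal $w_i$ contributes $V'/V$ to $\sum z_i'/z_i$. Any other pair contributes $\big(1-(1-V/e_j)^{-1/2}\big)V'/V$, where $e_j=w_i^2/2\neq0$. The last condition thus becomes
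\[
\frac{V'}V\Big(\nu+\sum_{j=1}^N(1-V/e_j)^{-1/2}\Big)=2\kappa,\qquad\nu\in\mathbb Z,
\]
which is the logarithmic derivative of (\ref{V1}). Conversely, if (\ref{V1}) holds, then (\ref{four}) is satisfied by
\[
Z=e^{\kappa v}z^{-\nu-N}\prod_{j=1}^N(z^2-z_j^2),\qquad z_j=\sqrt{2e_j}\,\Big(1+\sqrt{1-V/e_j}\Big).
\]
The real or imaginary part of the corresponding $G$ solves (\ref{G}). \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

Now $I$ is the whole interval between the poles. At both ends $f\to0$ and $|f'|\to1$, so $\Gamma$ maps $I$ onto $\mathbb R$.

\emph{Necessity.} A non-trivial integral has a non-zero Fourier component $e^{ikv}\Phi(u,p,p_v)$ with $k\geq1$, which is again an integral. The leading coefficient of $\Phi$ in $p$ depends on $p_v$ only. Fix $p_v=\omega>0$ away from its zeros and normalize $\Phi$ to be monic. Then $D\Phi=-ik\omega\alpha\Phi$, with $W=\frac12\omega^2\alpha+\beta$.

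By (\ref{DS}), $\Phi\Phi^*$ is a non-zero polynomial in $E$ with constant coefficients. Label the roots of $\Phi$ continuously on $I$ as $-i\gamma_j(u)$, with repetitions. Each function $W-\frac12\gamma_j^2$ is continuous and takes finitely many values, so it is a constant $E_j$. The subleading coefficient of $\Phi$ shows that $\sum\gamma_j$ is smooth, with derivative $-k\omega\alpha$.

For $e\in\mathbb C$, let $\sigma_e$ be the sum of those $\gamma_j$ with $E_j=e$. It is smooth wherever $W\neq e$. At any point at most one $e$ equals $W$, and the total sum is smooth, so every $\sigma_e$ is smooth on $I$. Moreover $\sigma_e=0$ where $W=e$, and on each interval where $W\neq e$,
\begin{equation}\label{sig}
\sigma_e^2=2\nu^2(W-e)\quad\text{for a constant integer }\nu\geq0.
\end{equation}

Let $u_*$ be a critical point of $W$, and let $e=W(u_*)$. All the other sums have zero derivative at $u_*$, so $\sigma_e'(u_*)=-k\omega\alpha(u_*)\ne0$. Hence $W\neq e$ on a punctured neighbourhood, and (\ref{sig}) gives $\nu^2W''(u_*)=k^2\omega^2\alpha(u_*)^2$ on each side. So $W''(u_*)>0$, and $\nu$ is the same on both sides. Since $W\to\infty$ at both poles, $W$ has exactly one critical point. We may therefore write $W=W_0+\frac12\xi^2$, where $\xi:I\to\mathbb R$ is a decreasing diffeomorphism, and $\sigma_{W_0}=\nu_0\xi$ with $\nu_0\in\mathbb Z$.

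For real $e>W_0$, the function $W-e$ has two simple zeros, while $\sigma_e^2$ vanishes there to at least second order. So (\ref{sig}) forces $\sigma_e=0$. For every other $e\neq W_0$, the sum $\sigma_e$ is an integer multiple of the principal root of $2(W-e)$. Altogether,
\begin{equation}\label{glob}
-k\omega\Gamma=\nu_0\xi+\sum_j\nu_j\sqrt{\xi^2+\omega^2(1-e_j)}+\mathrm{const},\qquad\nu_j\in\mathbb Z,\quad e_j\notin[1,\infty),
\end{equation}
with distinct $e_j$, and $\deg_p\Phi\geq|\nu_0|+\sum|\nu_j|$.

Since $d\Gamma/d\xi\neq0$, equation (\ref{glob}) shows that $W$ is a real-analytic function of $\Gamma\in\mathbb R$. Using two values of $\omega$, so are $\alpha$ and $\beta$. Apply Theorem \ref{T1} on a subinterval where $\alpha'\neq0$. In cases (b) and (c), $\beta$ is given by a rational function of $\Gamma$ that is unbounded on $\mathbb R$. By analytic continuation this contradicts the boundedness of $\beta$. In the remaining cases $\beta$ is an affine function of $\alpha$, on the subinterval and hence on $I$. As $\alpha$ is unbounded, $\beta$ is constant.

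Scale the metric so that $\min\alpha=1$, and put $\xi=\omega\cot\theta$. Then $f=\sin\theta$, and differentiating (\ref{glob}) gives
\[
k\frac{du}{d\theta}=\nu_0+\sum_j\frac{\nu_j\cos\theta}{\sqrt{1-e_j\sin^2\theta}}.
\]
At both poles $du/d\theta\to1$, so $\nu_0=k$ and $\sum\nu_j=0$. This is (\ref{Zoll}) with $\rho_j=\nu_j/k$. The bound $|h|<1$ follows from $1+h>0$, because $h$ is odd in $\cos\theta$. By Lemma \ref{L1}, the pairs $(e_j,\rho_j)$ with $\rho_j\neq0$ are determined by the metric. Hence $k$ is a common denominator of the $\rho_j$, and the integral has degree at least $k(1+\sum|\rho_j|)$.

\emph{Sufficiency.} Let $k$ be the least common denominator. Form a list of functions $\gamma_s$ from $k$ copies of $\cot\theta$ and $k|\rho_j|$ copies of $\mathrm{sgn}(\rho_j)\sqrt{\alpha-e_j}$. Then $\sum\gamma_s'=-k\alpha$ and $D(p+i\gamma_sp_v)=i\gamma_s'p_v(p+i\gamma_sp_v)$. So
\[
F=e^{ikv}\prod_s(p+i\gamma_sp_v)
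\]
is a non-trivial complex integral of degree $k(1+\sum|\rho_j|)$ away from the poles.

Near the pole $\theta=0$, let $u$ be the distance from the pole and let $q^1+iq^2=ue^{iv}$ be normal coordinates. Since $f/u$ is a smooth function of $u^2$, we have $\gamma_s=\epsilon_s/u+u\chi_s(u^2)$ with $\chi_s$ smooth and $\epsilon_s=\pm1$. The condition $\sum\rho_j=0$ gives $\sum\epsilon_s=k$. Thus $F$ is the product of the smooth functions
\[
e^{i\epsilon_sv}(p+i\gamma_sp_v)=p_1+i\epsilon_sp_2+i\chi_s(u^2)(q^1+i\epsilon_sq^2)\,p_v.
\]
At the other pole the same argument applies after reversing the signs of $p$ and of all $\gamma_s$. So $F$ is smooth on $T^*\mathbb S^2$, and its real part is the required integral. \hfill$\square$

\end{document}
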